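\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=.2em,topsep=.35em,leftmargin=1.6em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\avg}[1]{\langle #1\rangle}
\title{\LARGE\bfseries Accuracy Determines the Complexity\\ of Impatient Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study throughput maximization in bipartite matching queues with Poisson arrivals and rate-one exponential patience. Customers either wait like suppliers or must be served on arrival. Yan and Varma proved that estimating the optimal throughput is NP-hard at a tiny fixed relative error, $10^{-12}$ when both sides wait, and asked for a larger gap and for the exact complexity class. Using the Unique Games theorem, we raise the error to $6\cdot10^{-5}$ when both sides wait and to $1/700$ when customers cannot. We then show that the problem has an Arthur--Merlin protocol at every fixed accuracy. At small fixed accuracy it is therefore equivalent to SAT under randomized reductions, and it is not PSPACE-hard unless the polynomial hierarchy collapses. In contrast, with $n$ types and accuracy $n^{-c}$, for any $c>0$, the same problem is PSPACE-complete. The upper bounds rest on a structural fact: a bounded number of adaptive decisions is nearly optimal, uniformly over all networks and arrival rates.
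\end{abstract}

\section{Introduction}

A ride-hailing platform, a labor marketplace, or an organ exchange must decide which agents to match now and which to keep for later. Keeping an agent protects future demand, but the agent may leave. The standard model of this tradeoff has a bipartite graph of supplier and customer types, Poisson arrivals, and exponential patience. The goal is to maximize throughput, the long-run number of matches per unit time.

Yan and Varma~\cite{YV26} recently showed that abandonment makes this problem hard. With unit rewards and rate-one patience, it is NP-hard to estimate the optimal throughput within some fixed relative error. They close with two questions~\cite[Section~6]{YV26}. First, their error is $10^{-12}$; how large can it be made? Second, what is the exact complexity? Do YES instances have short certificates, is there a polynomial-space algorithm, and is the problem PSPACE-hard?

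We work in the setting of their theorem, with no edge weights and no variation in abandonment rates. We enlarge the error by more than seven orders of magnitude, and we answer the second question up to randomized reductions.

\subsection{Main results and proof ideas}

Suppliers always have rate-one patience. Customers have rate-one patience in the \emph{Finite-Finite} regime and no patience in the \emph{Finite-Zero} regime. Table~\ref{tab:results} summarizes the results.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
 & Yan and Varma & This paper\\
\midrule
NP-hard error, Finite-Finite & $10^{-12}$ & $6\cdot10^{-5}$\\
NP-hard error, Finite-Zero & about $10^{-8}$ & $1/700$\\
Small fixed error, both regimes & NP-hard & NP-hard and in AM\\
Error $n^{-c}$, both regimes & NP-hard & PSPACE-complete\\
\bottomrule
\end{tabular}
\caption{Estimating the optimal throughput with $n$ types. The entry $10^{-8}$ is computed from the gap stated in \cite[Appendix~C]{YV26}.}
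\label{tab:results}
\end{table}

Both hardness proofs use the incidence construction of~\cite{YV26}. Suppliers are vertices, customers are edges, and one flexible customer type limits the inventory that the platform can afford. To enlarge the gap, we replace their cubic graph by a hypergraph in which either one fifth of the vertices covers almost everything, or no set covers noticeably more than a random set of its size. Reserved suppliers then need to be present only about two thirds of the time, so supplier rates can fall from thousands to below six.

For PSPACE-hardness, the waiting suppliers spell the transcript of an interactive proof. Demand is covered only when they form a legal prefix, and slightly more is covered when the transcript is complete. Abandonment keeps erasing it. If the statement is true, the platform rewrites it quickly. If the statement is false, the platform must wait for a rare challenge.

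For the upper bounds, we approximate the control problem by a game with few rounds. When customers wait, batching suffices. When they cannot, we first smooth the optimal policy by a quadratic penalty. The marginal value of each supplier is then a bounded submartingale. It cannot fluctuate much, so the policy needs only occasional updates.

\subsection{Related work}

\paragraph{Hardness of online matching.}
The closest work is~\cite{YV26}; Lemma~\ref{lem:upper} restates its two loss estimates. Teng and Yang~\cite{TY26} prove APX-hardness for finite-horizon matching with i.i.d.\ arrivals. For a prescribed arrival order, approximation within a fixed error is PSPACE-hard~\cite{PPSW21,BDPSW25}. Those reductions use the order to schedule choices before tests, which a stationary model cannot do. Control of general queueing networks is EXP-complete~\cite{PT99}.

\paragraph{Approximation guarantees.}
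Following~\cite{AS22}, polynomial-time policies are known that earn $1/2$ of the optimum when both sides wait~\cite{ANNS26} and slightly more than $1-1/e$ in the Finite-Zero regime~\cite{AAPS24}.

\paragraph{Borrowed tools.}
Our hypergraph is an unfolded form of the pairwise-independence test of Austrin and Mossel~\cite{AM09}, decoded as in~\cite{KKMO07}. The PSPACE reduction uses the protocol of Shamir and Shen~\cite{Sha92,She92} through its round-by-round soundness~\cite{CCH19}. Martingale properties of marginal values are known in revenue management~\cite{AA09}, and Drucker~\cite{Dru11} connects AM with two-stage stochastic optimization.

\subsection{Terminology and notation}

Complexity classes are classes of promise problems, and hardness of a promise problem refers to deterministic many-one reductions. In the class AM, a polynomial-time verifier, Arthur, sends random coins, and an unbounded prover, Merlin, replies. Any constant number of public-coin rounds gives the same class~\cite{BM88}. In the class MA, Merlin speaks once, before the coins are tossed. We write $\|\cdot\|$ for the Euclidean norm and $|q|$ for the total population of a queue state $q$.

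\section{The Matching Model}

\subsection{Types and patience}

An instance is a bipartite compatibility graph on $n$ types. Suppliers of type $i$ and customers of type $j$ arrive in independent Poisson streams with positive rational rates $\lambda_i$ and $\gamma_j$, given in binary. Let $\Lambda$ be the total rate and $B$ the input length. Every supplier has an independent, hidden, rate-one exponential patience time. So does every customer in the Finite-Finite regime. In the Finite-Zero regime, a customer who is not matched on arrival is lost. A match removes two compatible agents, and the system starts empty.

\subsection{Policies and the gap problem}

Policies are nonanticipating and may randomize. If $M^\pi(T)$ counts the matches of policy $\pi$ by time $T$, set
\[
r_\pi(T):=\frac{\E M^\pi(T)}T,\qquad g^\pi:=\liminf_{T\to\infty}r_\pi(T),\qquad g^*:=\sup_\pi g^\pi .
\]
Policies in~\cite{YV26} act only at arrivals and abandonments. We let them act at any time, which does not change $g^*$ (Lemma~\ref{lem:times}). A policy may ignore an agent forever. It may also simulate fictitious agents, called \emph{phantoms}. A match involving a phantom is not executed, and a real agent in such a match is ignored afterwards.

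The problem $\Gap_\delta$ asks, given an instance and a rational $b>0$, to distinguish
\[
g^*\ge b\qquad\text{from}\qquad g^*\le(1-\delta)b .
\]
An estimate with $|\widehat g-g^*|\le\delta g^*/2$ solves $\Gap_\delta$.

\section{Main Results}

\subsection{Fixed accuracy}

\begin{theorem}[Explicit hardness]\label{thm:np}
$\Gap_{1/350}$ is NP-hard in the Finite-Zero regime, and $\Gap_{1/8100}$ is NP-hard in the Finite-Finite regime. Hence it is NP-hard to estimate $g^*$ within relative error $1/700$ and $1/16200$, respectively.
\end{theorem}

This theorem uses the recent proof~\cite{Ope26} of Khot's Unique Games Conjecture~\cite{Kho02}. Without that preprint, it reads as Unique-Games hardness. The other two theorems do not depend on it.

\begin{theorem}[Upper bound]\label{thm:am}
In both regimes, $\Gap_\delta\in\mathrm{AM}$ for every fixed $\delta\in(0,1)$.
\end{theorem}

Once Arthur's coins are fixed, the existence of an accepted reply is an NP statement. Thus, for every small fixed $\delta$, the problem $\Gap_\delta$ is equivalent to SAT under randomized many-one reductions. It is not PSPACE-hard, or even coNP-hard, unless the polynomial hierarchy collapses~\cite{BHZ87}. It is NP-complete if $\mathrm{AM}=\mathrm{NP}$, which follows from a standard circuit lower-bound hypothesis~\cite{MV05}. Since $g^*\le\Lambda/2$, the upper bound also covers the fixed additive gaps in $g^*/\Lambda$ considered in~\cite{YV26}.

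\subsection{Inverse-polynomial accuracy and its consequences}

\begin{theorem}[PSPACE-completeness]\label{thm:pspace}
In both regimes, $\Gap_{n^{-c}}$ is PSPACE-complete for every fixed $c>0$. Moreover, approximating the minimum rate of lost customers, $\sum_j\gamma_j-g^*$, within any fixed factor is PSPACE-hard.
\end{theorem}

The policy barriers of~\cite{YV26} assume that the policy is constructed in polynomial time and converges quickly. At inverse-polynomial accuracy, neither assumption is needed for stationary policies.

\begin{corollary}[No succinct near-optimal policies]\label{cor:policy}
Fix either regime, $c>0$, and a polynomial $p$. Suppose every instance has a stationary Markov policy with $g^\pi\ge(1-n^{-c})g^*$, given by a randomized program of length at most $p(B)$ that runs in time $p(B+|q|)$ in state $q$. Then $\mathrm{PSPACE}=\mathrm{MA}$.
\end{corollary}

\section{Proof details of NP-hardness at an explicit gap}\label{sec:np}

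\subsection{The matching construction}

A \emph{block} consists of supplier types $v\in V$ with rates $\lambda_v$, a family of nonempty sets $e\subseteq V$ with rates $\gamma_e$, and a number $F>0$. Each set $e$ is a \emph{covering} customer type, compatible with its members. The instance $I_N$ has $N$ disjoint copies of these types and one \emph{flexible} customer type of rate $NF$, compatible with all suppliers.

Write $\bar\lambda:=\sum_v\lambda_v$ and $\bar\gamma:=\sum_e\gamma_e$. For $P\subseteq V$, define
\begin{equation}\label{eq:kappa}
c(P):=\sum_{e:\,e\cap P=\varnothing}\kappa_e,\qquad
\kappa_e:=\begin{cases}\gamma_e&\text{(Finite-Zero)},\\
\gamma_e\big/\bigl(1+\sum_{v\in e}\lambda_v\bigr)&\text{(Finite-Finite)}.\end{cases}
\end{equation}
In one copy, let $|Q|$ be the number of waiting suppliers and $P$ the set of their types. Given a policy and a horizon $T$, let $\avg{\cdot}$ denote expectation averaged over the copies and over $[0,T]$.

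\begin{lemma}[{After \cite[Section~4.3]{YV26}}]\label{lem:upper}
Every policy on $I_N$ satisfies
\[
r_\pi(T)/N\le\min\bigl\{\bar\lambda-\avg{|Q|},\;F+\bar\gamma-\avg{c(P)}\bigr\}.
\]
\end{lemma}

\begin{proof}
Suppliers in a copy arrive at rate $\bar\lambda$ and abandon at rate $|Q|$, which gives the first bound. A type-$e$ customer who finds $e\cap P=\varnothing$ leaves before the next compatible arrival with probability $\kappa_e/\gamma_e$, and is then never matched. Such customers arrive at rate $c(P)$, which gives the second.
\end{proof}

A \emph{reservation rule} operates one copy without flexible customers. It may permanently \emph{release} suppliers, and the unreleased waiting suppliers form its \emph{reserve}. We require its state to be an irreducible positive recurrent Markov chain. Both rules below qualify, because they regenerate whenever the patience of all earlier arrivals has expired.

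\begin{lemma}\label{lem:lower}
Suppose that, in stationarity, a reservation rule has mean reserve at most $a$ and loses covering customers at rate at most $\ell$. Then on $I_N$,
\[
g^*/N\ge\min\{\bar\lambda-a,\;F+\bar\gamma-\ell\}-(2+\bar\lambda+3F)N^{-1/4}.
\]
\end{lemma}

\begin{proof}
Run the rule independently in each copy. It makes matches at a rate $\mu\ge\bar\gamma-\ell$ and releases suppliers at a rate $\rho\ge\bar\lambda-a-\mu$. Cut time into windows of length $\tau:=N^{-1/4}$. Serve the flexible customers of each window greedily, using the suppliers released in the previous window.

Let $Y$ count these customers, and let $X$ count those released suppliers whose patience outlasts the current window. At least $\min\{X,Y\}$ flexible matches occur. We have $\E Y=\operatorname{Var}Y=NF\tau$, and $\liminf\E X\ge e^{-2\tau}N\rho\tau$ along the windows. Also, $X$ is a sum of $N$ independent terms, each dominated by a Poisson variable of mean $\bar\lambda$. Hence $\operatorname{Var}X\le N(1+\bar\lambda)^2$. Subtracting both standard deviations gives
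\[
\liminf\E\min\{X,Y\}\ge(1-2\tau)N\tau\min\{\rho,F\}-\sqrt N\,(2+\bar\lambda+F).
\]
Divide by $N\tau$ and add $\mu$.
\end{proof}

\subsection{The source problem and the value gap}

The following gap is proved in Appendix~\ref{app:hyper}.

\begin{proposition}[Hypergraph gap]\label{prop:hyper}
Fix $\xi>0$. Consider $6$-uniform hypergraphs on $V$ with rational edge weights $\omega_e>0$, of total at most $1$ and at most $6/|V|$ at each vertex. It is NP-hard to distinguish the following cases.
\begin{itemize}
\item YES: there are $U\subseteq V$ with $|U|=|V|/5$ and numbers $\omega_{e,u}\ge0$, for $u\in e\cap U$, such that $\sum_u\omega_{e,u}\le\omega_e$, $\sum_e\omega_{e,u}\le5/|V|$, and $\sum_{e,u}\omega_{e,u}\ge1-\xi$.
\item NO: for every $P\subseteq V$, the edges disjoint from $P$ weigh at least $(1-|P|/|V|)^6-\xi$.
\end{itemize}
\end{proposition}

Form the block with $\lambda_v:=L$, $\gamma_e:=\gamma|V|\omega_e$, and $F:=(L-a+\ell)|V|-\bar\gamma>0$, using these constants:
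\[
\begin{array}{lccccc}
\toprule
&L&\gamma&a&\ell&\Delta\\
\midrule
\text{Finite-Zero}&21/4&1/4&7/50&3/40&0.015\\
\text{Finite-Finite}&7/2&3/20&2/15&1/408&0.00042\\
\bottomrule
\end{array}
\]
Choose the constant $N$ so that the error term in Lemma~\ref{lem:lower} is at most $\xi|V|$.

\begin{proposition}[NO-instance bound]\label{prop:no}
In the NO case, $g^*\le N|V|(L-a-\Delta+\xi)$.
\end{proposition}

\begin{proposition}[YES-instance bound]\label{prop:yes}
In the YES case, $g^*\ge N|V|(L-a-2\xi)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
The ratio $\Delta/(L-a)$ exceeds $1/341$ in the Finite-Zero regime and $1/8016$ in the Finite-Finite regime. Take $b:=N|V|(L-a-2\xi)$ with $\xi$ sufficiently small.
\end{proof}

\subsection{Without a cover, every policy loses throughput}

\begin{proof}[Proof of Proposition~\ref{prop:no}]
If $\avg{|Q|}\ge(a+\Delta)|V|$, apply the first bound of Lemma~\ref{lem:upper}. Otherwise $\avg{|P|}\le(a+\Delta)|V|$, and Jensen's inequality gives
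\[
\avg{c(P)}/|V|\ge\kappa(1-a-\Delta)^6-\xi,
\]
where $\kappa=1/4$ in the Finite-Zero regime and $\kappa=\gamma/(1+6L)=3/440$ in the Finite-Finite regime. In both cases $\kappa(1-a-\Delta)^6>\ell+\Delta$, because
\[
\tfrac14(0.845)^6>0.091>\tfrac3{40}+0.015,\qquad
\tfrac3{440}(0.866)^6>0.002875>\tfrac1{408}+0.00042 .
\]
Now apply the second bound, with $F+\bar\gamma=(L-a+\ell)|V|$.
\end{proof}

\subsection{A partly stocked cover suffices}

\begin{proof}[Proof of Proposition~\ref{prop:yes}]
We give a rule with mean reserve at most $a|V|$ and loss rate at most $(\ell+\xi)|V|$, and apply Lemma~\ref{lem:lower}.
\begin{enumerate}
\item A type-$e$ customer picks an \emph{owner} $u$ with probability $\omega_{e,u}/\omega_e$. Customers without an owner are ignored; their rate is at most $\xi|V|$.
\item A customer takes the supplier reserved at its owner, if there is one. Otherwise it waits or is lost, according to the regime. A waiting customer is said to wait \emph{at} each of its six vertices.
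\item An arriving supplier of type $v$ serves the most recent customer waiting at $v$. If there is none, it is reserved when $v\in U$ and the reserve at $v$ is empty, and is released otherwise.
\item An independent Poisson clock at $u\in U$ releases the supplier reserved there. Its rate and the rate of customers owned by $u$ add up to $d:=5\gamma$.
\end{enumerate}
Let $\varepsilon_u$ be the stationary probability that the reserve at $u$ is empty. Balancing the rates at which it fills and empties gives
\begin{equation}\label{eq:balance}
L\varepsilon_u-L\,\Prob(\text{a customer waits at }u)\le(1+d)(1-\varepsilon_u)\le L\varepsilon_u .
\end{equation}
Hence $1-\varepsilon_u\le L/(L+1+d)=5a$, and the mean reserve is at most $a|V|$. In the Finite-Zero regime nobody waits, so $\varepsilon_u=3/10$. Owned customers are then lost at rate at most $\frac3{10}\gamma|V|=\ell|V|$.

In the Finite-Finite regime, let $\sigma\le1$ be the supremum, over all states, of the expected wait of a customer who has just begun to wait. Fix such a customer, with wait $W$. It leaves at rate $1+6L-Lk(t)$, where $k(t)$ counts its vertices at which a later customer waits. Later customers arrive at each vertex at rate at most $6\gamma$, and each has conditional expected wait at most $\sigma$. Therefore
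\[
1=(1+6L)\,\E W-L\,\E\int_0^Wk(t)\,dt\ge(1+6L-36L\gamma\sigma)\,\E W .
\]
Taking the supremum gives $\sigma(22-18.9\sigma)\le1$. The left side is concave in $\sigma$ and exceeds $1$ at both $1/21$ and $1$. Thus $\sigma<1/21=1/(6L)$.

Let $\varepsilon:=\max_u\varepsilon_u$. Poisson arrivals see time averages, so an owned customer waits with probability at most $\varepsilon$. By Little's law, the probability in \eqref{eq:balance} is at most $6\gamma\varepsilon\sigma\le\gamma\varepsilon/L$. Hence
\[
\varepsilon\le\frac{1+d}{L+1+d-\gamma}=\frac{35}{102}.
\]
Owned customers abandon at a rate equal to the mean number waiting, which is at most $\gamma|V|\varepsilon\sigma\le|V|/408=\ell|V|$.
\end{proof}

\section{Proof details of PSPACE-hardness}\label{sec:pspace}

\subsection{The source problem and the matching construction}

\paragraph{The source protocol.}
We use the sum-check protocol for quantified Boolean formulas in the following form.

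\begin{theorem}[\cite{Sha92,She92}]\label{thm:ip}
From a quantified Boolean formula $\varphi$ one can compute in polynomial time a sequence of prover positions and challenge positions, and a polynomially bounded integer $d\ge1$. For every prime $q$, a test running in time polynomial in $|\varphi|+\log q$ accepts or rejects each transcript, which assigns a symbol of $\mathbb F_q$ to every position.
\begin{itemize}
\item If $\varphi$ is true, an honest prover can choose each of its symbols from the preceding ones so that the transcript is always accepted.
\item If $\varphi$ is false, there is a set of \emph{doomed} prefixes that contains the empty prefix and no accepted transcript. A doomed prefix stays doomed after any prover symbol, and after all but at most $d$ values of a challenge.
\end{itemize}
\end{theorem}

Here the prover sends coefficients of polynomials of degree at most $d$. A prefix is doomed when the current claim is false or a check has already failed.

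\paragraph{Words and covers.}
Write each transcript symbol twice, and let $m$ be the resulting length. A word $w$ over $\mathbb F_q$ with $|w|\le m$ is \emph{legal} if $w_{2i}=w_{2i-1}$ whenever $2i\le|w|$ and, in case $|w|=m$, its odd positions form an accepted transcript. We call $w$ doomed if its odd positions form a doomed prefix. A \emph{letter} is a pair $(p,s)\in[m]\times\mathbb F_q$, and we identify $w$ with the set of letters $(p,w_p)$.

Fix an integer $A\ge16$ and choose
\[
\alpha:=Am^2,\qquad q\text{ prime with }8md\alpha\le q\le16md\alpha,\qquad\beta:=\frac1{32mq\alpha}.
\]
By the Cook--Levin theorem, there is a 3CNF formula with one variable per letter, and auxiliary variables, whose satisfying assignments restrict to exactly the legal words. Apply the textbook reduction to vertex cover~\cite{GJ79}, which has an edge per variable and a triangle per clause. Identify each letter with its positive literal. We obtain a graph $H$ on a set $V$ of $\nu$ vertices and an integer $K\le\nu$ such that:
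\begin{quote}
Every vertex cover of $H$ has size at least $K$. The letter sets of the covers of size $K$ are exactly the legal words.
\end{quote}

\paragraph{Rates.}
A letter has rate $\alpha/q$ if its position is the first copy of a challenge, and rate $\alpha$ otherwise. Every other vertex has rate $L:=2A\nu^3\alpha/\beta$. The covering types are the edges of $H$ and the set $e_0$ of letters at position $m$. Choose their rates so that, in \eqref{eq:kappa},
\[
\kappa_e=\kappa\ \text{ for edges of }H,\qquad\kappa_{e_0}=\beta\kappa,\qquad
\kappa:=\frac{\beta}{2A\nu^4(1+\bar\lambda)^2}.
\]
Then $\bar\gamma\le\kappa\nu^2(1+\bar\lambda)$, so $2\bar\gamma^2\le\beta\kappa/A$. Set $F:=\bar\lambda-K-\bar\gamma>0$, so that the total customer rate of $I_N$ is $\Gamma:=N(\bar\lambda-K)$. Take $N$ so large that the error term in Lemma~\ref{lem:lower} is at most $\beta\kappa/A$ and $N^{-c}\le\beta\kappa/(4\bar\lambda)$. All these parameters and their reciprocals are polynomially bounded in $|\varphi|$.

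\subsection{The value gap}

\begin{proposition}[NO-instance bound]\label{prop:false}
If $\varphi$ is false, then $\Gamma-g^*\ge N\beta\kappa/2$.
\end{proposition}

\begin{proposition}[YES-instance bound]\label{prop:true}
If $\varphi$ is true, then $\Gamma-g^*\le4N\beta\kappa/A$.
\end{proposition}

\begin{proof}[Proof of the hardness claims in Theorem~\ref{thm:pspace}]
Let $b:=\Gamma-N\beta\kappa/4$. A true formula gives $g^*\ge b$. A false one gives $g^*\le b-N\beta\kappa/4\le(1-n^{-c})b$, since $n\ge N$ and $b\le N\bar\lambda$. The two bounds on $\Gamma-g^*$ differ by the factor $A/8$, which can be made arbitrarily large.
\end{proof}

\subsection{A false transcript cannot be maintained}

\begin{proof}[Proof of Proposition~\ref{prop:false}]
Suppose $r_\pi(T)>\Gamma-N\beta\kappa/2$ for some $\pi$ and $T$. Let $u(P)$ count the edges of $H$ disjoint from $P$. Lemma~\ref{lem:upper} gives
\[
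\avg{|Q|}\le K+\beta\kappa/2,\qquad
\avg{u(P)}+\beta\avg{\ind{P\cap e_0=\varnothing}}\le\beta/2 .
\]
Call a copy \emph{tidy} when $|Q|=K$ and $u(P)=0$. In that case $P$ is a minimum cover, each queue holds at most one supplier, and the letters present form a legal word.

Adding an endpoint of every uncovered edge to $P$ gives a cover, so $|Q|+u(P)\ge K$ always. Hence $|Q|-K+2u(P)$ is nonnegative, and it is at least $1$ in an untidy copy. The average fraction of untidy time is therefore at most $2\beta$. It follows that a copy is tidy and holds a word of length $m$ for an average fraction at least $1/2-2\beta\ge7/16$ of the time.

Call a copy \emph{lucky} when its letters contain a legal word that is not doomed. A tidy copy with a word of length $m$ is lucky. Its only letter at position $1$ abandons at rate one, which makes it unlucky. So the average rate of exits from the lucky states is at least $7/16$.

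A copy can become lucky only when a letter arrives. Letters arrive at total rate at most $mq\alpha$, so entries from untidy states have average rate at most $2\beta mq\alpha=1/16$.

Now consider a tidy, unlucky copy with word $w$. All prefixes of $w$ are doomed. Suppose the arrival of $(p,s)\notin w$ creates a legal word $w'\subseteq w\cup\{(p,s)\}$ that is not doomed. Then $w'_p=s$, and all other letters of $w'$ belong to $w$. If $|w'|>p$, then $|w|\ge|w'|$, and both words contain the position $p'\in\{p-1,p+1\}$ paired with $p$. This gives $s=w'_{p'}=w_{p'}=w_p$, a contradiction.

Thus $w'$ is a doomed prefix of $w$ followed by $s$. By Theorem~\ref{thm:ip}, $p$ is the first copy of a challenge and $s$ is one of at most $d$ values. These arrivals have total rate at most $md\alpha/q\le1/8$.

The average entry rate is therefore at most $3/16$. But each copy starts unlucky, so it cannot exit more often than it enters. This contradiction proves the bound.
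\end{proof}

\subsection{A true transcript is quickly rewritten}

\begin{proof}[Proof of Proposition~\ref{prop:true}]
For each legal word $w$, fix a cover $C(w)$ of size $K$ with letter set $w$. We first describe a reservation rule in the absence of customers. It keeps a word $w$ consistent with the honest prover, and reserves one supplier of each type in a set $P$ with $w\subseteq P\subseteq C(w)$.
\begin{enumerate}
\item An arriving letter that extends $w$ legally and honestly is reserved and appended. At the first copy of a challenge, every symbol qualifies.
\item When a reserved letter abandons, $w$ is cut just before it.
\item An arrival in $C(w)\setminus P$ is reserved. All other arrivals are released, as are reserved suppliers that fall outside $C(w)$ when $w$ changes.
\end{enumerate}
The length $|w|$ grows at rate $\alpha$ whenever $|w|<m$. Cuts occur at rate at most $m$ and remove at most $m$ letters each. In stationarity, therefore, $\Prob(|w|<m)\le m^2/\alpha=1/A$.

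Let $Z:=|C(w)\setminus P|$. Changes of $w$ and abandonments increase $Z$ at mean rate at most $\nu(\alpha+m+1)\le2\nu\alpha$. Arrivals decrease it at rate $LZ$. Hence $\E Z\le2\nu\alpha/L=\beta/(A\nu^2)$, and
\[
\E c(P)\le\kappa\nu^2\,\Prob(Z>0)+\beta\kappa\,\Prob(|w|<m)\le2\beta\kappa/A .
\]

Now add the covering customers. Admit one only if no admitted customer is waiting and the reserve has no phantom; ignore it otherwise. An admitted customer takes a compatible reserved supplier if possible. Failing that, it takes the next compatible arrival, if its patience allows. Whenever it takes a supplier that the rule keeps, a phantom with the same residual patience replaces that supplier. So the law of $(w,P)$ is unchanged.

Each admitted customer blocks admission for expected time at most $2$, so admission is blocked for at most a $2\bar\gamma$ fraction of the time. The loss rate is thus at most $2\bar\gamma^2+\E c(P)\le3\beta\kappa/A$. The reserve never exceeds $K$, and Lemma~\ref{lem:lower} completes the proof.
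\end{proof}

\section{Proof details of the upper bounds}\label{sec:am}

\subsection{Reduction to a game with few rounds}

The \emph{slotted model} has $J$ slots of length $\tau$. Each type that can wait starts with an independent Poisson population whose mean is its arrival rate. Between slots, each unmatched agent stays with probability $e^{-\tau}$, and each such type receives a Poisson batch whose mean is $1-e^{-\tau}$ times its rate. In the Finite-Finite regime, the platform chooses one matching of the current population in each slot. In the Finite-Zero regime, suppliers neither arrive nor abandon within a slot, while customers arrive and are served online. Let $v$ be the optimal expected number of matches.

\begin{proposition}[Slots]\label{prop:slots}
For every $s>0$,
\[
e^{-2\tau}J\tau\,g^*\le v\le e^{\tau}(1-e^{-s})^{-2}(J\tau+s)\,g^* .
\]
\end{proposition}

A Finite-Zero slot still contains unboundedly many decisions. At each instant, a policy offers a type-$j$ customer to a compatible supplier $a$ with some probability $x_{aj}$, where $\sum_ax_{aj}\le1$. Supplier $a$ is then matched at rate $h_a=\sum_j\gamma_jx_{aj}$. Call such a vector $h$ \emph{feasible}.

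A \emph{$k$-phase policy} splits each slot into $k$ equal phases. At the start of a phase, it selects some unmatched suppliers and feasible rates for them, equal within each type. Each selected supplier keeps its rate until it is matched or the phase ends.

\begin{proposition}[Few phases suffice]\label{prop:phases}
Let $0<\theta<1/11$ and $k=\lceil\theta^{-10}\rceil$. In the Finite-Zero slotted model, some $k$-phase policy makes at least $(1-11\theta)^Jv$ matches in expectation.
\end{proposition}

With binary input, the value may be exponentially small, so Arthur cannot simply play the game. He counts instead, using the next lemma, proved in Appendix~\ref{app:tech}.

\begin{lemma}[Sums and maxima]\label{lem:count}
Let $f(x,y_1,\dots,y_t)$ be a nonnegative integer computable in polynomial time, where $t$ is fixed and the strings $y_i$ have polynomial length. Obtain $\Theta(x)$ by summing or maximizing over each $y_i$ in turn. For every fixed $\varepsilon>0$, distinguishing $\Theta(x)\ge b$ from $\Theta(x)\le(1-\varepsilon)b$ is in $\mathrm{AM}$.
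\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:am} and of membership in Theorem~\ref{thm:pspace}]
We may decrease $\delta$ so that $1/\delta$ is an integer. Take
\[
s=100/\delta,\qquad\tau=1/s,\qquad J=s^3,\qquad\theta=\delta/(1100J).
\]
Let $v'$ be $v$ in the Finite-Finite regime and the $k$-phase optimum in the Finite-Zero regime. The two propositions give $|v'/(J\tau)-g^*|\le\delta g^*/10$. Moreover, $v'$ is the value of a Markov decision process with $\operatorname{poly}(1/\delta)$ stages. Its states are vectors of counts, and its transition probabilities are products of Poisson and binomial masses. The feasibility of a move is checked by a maximum-flow computation.

If the graph has no edge, then $g^*=0$. Otherwise $g^*\ge2^{-\operatorname{poly}(B)}$, as greedy matching on one edge shows. We make three approximations.
\begin{enumerate}
\item Pay zero if the total number $X$ of agents in all batches exceeds $2^{p_1}$. This costs at most $2^{-p_1}\E X^2$.
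\item Round the chosen rates down to multiples of $2^{-p_2}$. This alters a phase with probability at most $2^{p_1-p_2}$.
\item Compute transition probabilities to $p_3$ bits. This takes polynomial time by Stirling's series~\cite[Chapter~4]{BZ10}.
\end{enumerate}
For successively chosen polynomials $p_1,p_2,p_3$ in $B$ and $1/\delta$, the value changes by at most $\delta J\tau g^*/10$.

Assign to each complete play its number of matches times the product of its transition probabilities, or zero if some move is infeasible. After scaling by a power of two, these numbers are integers, and the value is obtained from them by $\operatorname{poly}(1/\delta)$ sums and maxima. For fixed $\delta$, apply Lemma~\ref{lem:count}. For $\delta=n^{-c}$, evaluate the expression depth first in polynomial space.
\end{proof}

\subsection{Slots preserve the value}

\begin{proof}[Proof of Proposition~\ref{prop:slots}]
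Fix a policy $\pi$ and a time $t_0$, and put $t_l:=t_0+l\tau$. Let $\Pi_l$ consist of the agents who have arrived by $t_l$ and whose patience has not expired at $t_l$, matched or not. The sequence $\Pi_1,\dots,\Pi_J$ evolves as the slotted population does without matches. The mean of $\Pi_1$ is smaller, which a slotted policy can reproduce by ignoring agents.

A slotted policy can thus simulate $\pi$. On seeing $\Pi_l$, it samples the missing arrivals and expirations up to $t_l$ from their conditional law. In the Finite-Zero regime, it feeds $\pi$ the actual customers of the slot. It copies each match of $\pi$ in $(t_{l-1},t_l]$ whose agents of waiting types lie in $\Pi_l$. Since $\pi$ does not see residual patience, each match is copied with probability at least $e^{-2\tau}$. So $\pi$ makes at most $e^{2\tau}v$ expected matches in any window of length $J\tau$, proving the left inequality.

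For the right inequality, operate the original system in cycles of length $s+J\tau$, ignoring agents from earlier cycles. Wait for time $s$. Each queue is then Poisson with $1-e^{-s}$ times the required mean, and we add independent Poisson phantoms to make up the difference. Run an optimal slotted policy on the populations seen at the starts of the slots. Do not tell it who is a phantom or who has left during the current slot. Each of its matches is real with probability at least $(1-e^{-s})^2e^{-\tau}$.
\end{proof}

\subsection{Few phases preserve the value}

Fix a slot that starts with a set $A$ of suppliers, and rescale time so that the slot is $[0,1]$. The feasible rate vectors form a convex polytope $\mathcal P\subseteq\mathbb R_+^A$, closed under decreasing coordinates.

For $A'\subseteq A$, let $\Phi(A')$ be the optimal expected number of matches in later slots when $A'$ is left unmatched. This function is nonnegative and monotone. Let $p_a(A')$ be the probability that an optimal continuation from $A'$ matches $a$. Replacing a subset $Z\subseteq A'$ by phantoms shows that
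\begin{equation}\label{eq:future}
\Phi(A'\setminus Z)\ge\Phi(A')-\sum_{a\in Z}p_a(A'),\qquad\sum_{a\in A'}p_a(A')\le\Phi(A').
\end{equation}
The \emph{payoff} of a policy that matches the set $R$ in this slot is $\E[|R|+\Phi(A\setminus R)]$. Let $w$ be the optimal payoff. In particular, $\E|R|\le w$ for every policy.

\begin{lemma}[Bounded rates]\label{lem:bounded}
Some policy has payoff at least $(1-5\theta)w$ and never uses a rate above $\theta^{-3}$.
\end{lemma}

\begin{lemma}[Frozen rates]\label{lem:frozen}
Some $k$-phase policy has payoff at least $(1-11\theta)w$.
\end{lemma}

Proposition~\ref{prop:phases} follows from Lemma~\ref{lem:frozen} by backward induction over the slots.

\subsubsection{Postponing fast matches}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
We first allow ourselves the longer interval $[0,1+\theta]$. On $[0,1]$, simulate an optimal Markov policy, with offers $x_{aj}$, rates $h_a$, and matched set $R$. Call $a$ \emph{hot} while $h_a>\theta^{-3}$. Offers to suppliers that are not hot are executed. A hot supplier is matched only in the simulation, by an internal clock of rate $h_a$. This preserves the law of the simulation and frees the fraction $u_j:=\sum_{a\text{ hot}}x_{aj}$ of the type-$j$ customers.

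When its clock rings, $a$ becomes \emph{pending}, with the profile $b_{aj}:=x_{aj}/h_a\le\theta^3$. Note that $\sum_j\gamma_jb_{aj}=1$. Put $c_j:=u_j$ on $[0,1]$, and put $c_j:=1$ and $u_j:=0$ afterwards. Define
\[
W_j:=\sum_{a\text{ pending}}b_{aj},\qquad s_j:=\frac{c_j}{W_j+\theta^3},\qquad\rho_a:=\sum_j\gamma_js_jb_{aj}.
\]
Offer a type-$j$ customer to a pending supplier $a$ with probability $s_jb_{aj}$. This is feasible because $s_jW_j\le c_j$, and it matches $a$ at rate $\rho_a\le\theta^{-3}$. While $a$ is pending, let its profile evolve by
\[
\dot b_{aj}=(\rho_a-s_j)b_{aj}.
\]
This preserves $\sum_j\gamma_jb_{aj}=1$. Give up on $a$ when $\int\rho_a\,dt$ reaches $\ln(1/\theta)$, which happens with conditional probability at most $\theta$. Until then, $b_{aj}\le\theta^3/\theta=\theta^2$.

The drift of $W_j$ has three parts: $u_j$ from new pending suppliers, $\sum_a(\rho_a-s_j)b_{aj}$ from the profiles, and $-\sum_a\rho_ab_{aj}$ from matches. Their sum is $u_j-s_jW_j$. Giving up only decreases $W_j$.

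Consider $\Psi:=\sum_j\gamma_jW_j^2$. Each entry or match of a pending supplier adds a second-order term $\sum_j\gamma_jb_{aj}^2\le\theta^2$, and the expected number of these events is at most $2w$. Hence
\[
0\le\E\Psi(1+\theta)\le2\,\E\int_0^{1+\theta}\sum_j\gamma_jW_j(u_j-s_jW_j)\,dt+2\theta^2w .
\]
On $[0,1]$ we have $W_j(u_j-s_jW_j)\le\theta^3u_j$, and $\E\int_0^1\sum_j\gamma_ju_j\,dt\le w$. Thus
\[
\E\int_1^{1+\theta}\sum_j\gamma_js_jW_j^2\,dt\le(\theta^3+\theta^2)w .
\]
After time $1$, we have $s_j(W_j+\theta^3)=1$, so the number of pending suppliers is
\[
\sum_j\gamma_jW_j=\sum_j\gamma_js_jW_j^2+\theta^3\sum_a\rho_a .
\]
Its expected integral over $[1,1+\theta]$ is at most $(\theta^2+2\theta^3)w\le3\theta^2w$. The number is nonincreasing there, so its final expectation is at most $3\theta w$. Counting those given up, at most $4\theta w$ members of $R$ remain unmatched in expectation.

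Finally, run this policy on $[0,1]$ at speed $1+\theta$, adding phantom customers at rates $\theta\gamma_j$. Each match is real with probability $1/(1+\theta)$, and the real rates stay at most $\theta^{-3}$. We match a subset of $R$ that misses at most $5\theta w$ suppliers in expectation. Monotonicity of $\Phi$ finishes the proof.
\end{proof}

\subsubsection{Freezing the rates}

\begin{proof}[Proof of Lemma~\ref{lem:frozen}]
\emph{1. Penalize large rates.}
Put $\eta:=\theta^4$, and subtract $\frac\eta2\E\int_0^1\|h\|^2dt$ from the payoff. The policy of Lemma~\ref{lem:bounded} pays at most $\theta w/2$. Thus a policy that is optimal for the penalized problem has ordinary payoff at least $(1-6\theta)w$.

The penalized value function solves the finite system of Bellman equations
\[
-\partial_t\mathcal V_t(A')=\max_{h\in\mathcal P}\sum_{a\in A'}\Bigl[h_a\bigl(1-\mathcal V_t(A')+\mathcal V_t(A'\setminus\{a\})\bigr)-\frac\eta2h_a^2\Bigr],\qquad\mathcal V_1=\Phi .
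\]
From now on, let $h(t)$ be the maximizing rates, $A_t$ the unmatched set under them, and $R:=A\setminus A_1$. Define the marginal values
\[
y_a(t):=\mathcal V_t(A_t)-\mathcal V_t(A_t\setminus\{a\})+\ind{a\notin A_t}.
\]
Ignoring $a$ shows that $y_a\ge0$, and replacing $a$ by a phantom shows that $y_a\le1$. Completing the square shows that $h(t)$ is the Euclidean projection of $(\mathbf 1-y(t))/\eta$ onto $\mathcal P$. Here we use that $\mathcal P$ is closed under decreasing coordinates, so the projection satisfies $\eta h_a\le1-y_a$ and vanishes outside $A_t$.

\medskip\noindent\emph{2. Bound the movement of the rates.}
Let $I_a(t):=\int_0^t(h_a-\frac\eta2h_a^2)$. By the Bellman equations, $\mathcal V_t(A_t)+\sum_bI_b(t)$ is a martingale. The process $A_t\setminus\{a\}$ is also driven by feasible rates, so $\mathcal V_t(A_t\setminus\{a\})+\sum_{b\ne a}I_b(t)$ is a supermartingale. Their difference is a submartingale. Adding the martingale $\ind{a\notin A_t}-\int_0^th_a$ and the increasing process $\frac\eta2\int_0^th_a^2$ to it gives $y_a$. Hence $y_a$ is a nonnegative submartingale, and for $s\le t$,
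\[
\E\|y(t)-y(s)\|^2\le\E\|y(t)\|^2-\E\|y(s)\|^2 .
\]
By \eqref{eq:future}, $\E\|y(1)\|^2\le\E[|R|+\Phi(A_1)]\le w$.

Let $\hat h(t)$ and $\hat y(t)$ be the values of $h$ and $y$ at the start of the phase containing $t$. Projection is nonexpansive, so summing over the phases gives
\begin{equation}\label{eq:l2}
\E\int_0^1\|h-\hat h\|^2dt\le\frac{w}{k\eta^2}\le\theta^2w .
\end{equation}
We also need to compare total rates. Since $\hat h$ is a projection and $h\in\mathcal P$, we have $(\mathbf 1-\hat y-\eta\hat h)\cdot(h-\hat h)\le0$. Therefore
\[
\sum_a(h_a-\hat h_a)\le(\hat y+\eta\hat h)\cdot(h-\hat h)\le(\hat y+\eta h)\cdot(h-\hat h).
\]
Now $\E\|\hat y\|^2\le w$, and $\E\int_0^1\|\eta h\|^2dt\le\eta\,\E|R|\le w$. By Cauchy--Schwarz and \eqref{eq:l2},
\begin{equation}\label{eq:l1}
\E\int_0^1\sum_a\hat h_a\,dt\ge\E|R|-2\theta w .
\end{equation}

\medskip\noindent\emph{3. Couple a phased policy to the penalized one.}
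Generate \emph{proposals} to each supplier $a$ as follows. When $a$ leaves $A_t$, make a proposal with probability $\min\{1,\hat h_a/h_a\}$, using the rates just before the jump. Make extra proposals at rate $(\hat h_a-h_a)^+$, using independent randomness. The total intensity is $\hat h_a$. Given the joint past at the start of a phase, the proposals in that phase are thus independent Poisson streams with the fixed rates $\hat h$.

Match each supplier at its first proposal, and let $R'$ be the matched set. By symmetry and uniqueness of the projection, the nonzero rates $\hat h_a$ agree within each type. So this is a $k$-phase policy, with the path $(A_t)$ serving as internal randomization.

Given that path, the number $N_a$ of extra proposals is Poisson with mean $X_a:=\int_0^1(\hat h_a-h_a)^+dt$. By \eqref{eq:l2}, $\E\|X\|^2\le\theta^2w$. The number of proposals to $a$ after the first is at most $\ind{a\in R}N_a+\binom{N_a}2$. With \eqref{eq:l1} and Cauchy--Schwarz,
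\[
\E|R'|\ge\E|R|-2\theta w-\E\sum_{a\in R}X_a-\tfrac12\E\|X\|^2\ge\E|R|-4\theta w .
\]
A supplier $a\in A_1$ lies in $R'$ with conditional probability at most $X_a$. Also, $\E\sum_ap_a(A_1)^2\le w$. Monotonicity of $\Phi$, \eqref{eq:future}, and Cauchy--Schwarz give
\[
\E\Phi(A\setminus R')\ge\E\Phi(A_1)-\E\sum_{a\in A_1}p_a(A_1)X_a\ge\E\Phi(A_1)-\theta w .
\]
The phased policy therefore has payoff at least $(1-6\theta)w-5\theta w$.
\end{proof}

\section{Consequences for policy design}

No mixing assumption is needed because Merlin can supply a good starting state.

\begin{proof}[Proof of Corollary~\ref{cor:policy}]
Use the instances of Section~\ref{sec:pspace} with $\delta=n^{-c/2}$, taking $n$ so large that $n^{-c}\le\delta/4$. There $\Lambda$ and $1/b$ are polynomially bounded. Put $T:=\lceil8\Lambda/(\delta b)\rceil$. Define the \emph{score} of a policy $\pi$ and an initial state $q$ as $\E_qM^\pi(T)-2|q|$.

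The matches that avoid the initial agents can be made from an empty system by using phantoms, and this can be repeated every $T$ time units. Every score is therefore at most $Tg^*$, which is at most $(1-\delta)bT$ in the NO case.

In the YES case, take the assumed policy. By \cite[Appendix~B]{YV26}, it has a stationary law with mean population at most $\Lambda$, and its mean queue lengths converge. Supplier conservation then shows that its stationary matching rate is $g^\pi$. Averaging over this law yields a state $q$ with score at least
\[
(1-\delta/4)bT-2\Lambda\ge(1-\delta/2)bT>0 .
\]
Since $\E_qM^\pi(T)\le|q|+\Lambda T$, this state has $|q|\le\Lambda T$.

Merlin sends the program and $q$. Arthur simulates the system, treating an illegal or overdue decision as making no match. The number of events in a run has polynomially bounded second moment. Hence polynomially many truncated runs estimate the score within $\delta bT/8$ with probability at least $2/3$. Thus $\mathrm{PSPACE}\subseteq\mathrm{MA}$, and the reverse inclusion is standard.
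\end{proof}

\section{Open questions and future directions}

\paragraph{The sharp approximation ratio.}
We have not determined it. Theorem~\ref{thm:np} excludes ratios above $1-1/350$ and $1-1/8100$, still far from the known guarantees. Most matches in our instances involve flexible customers, and they dilute the gap.

\paragraph{Randomness and exact values.}
It remains open whether the fixed-accuracy problem lies in NP without a derandomization hypothesis. We also do not know whether exponentially small error makes the unit-reward problem harder than PSPACE. Our construction cannot decide this, because its accuracy is only polynomial in the number of copies.

\appendix

\section{Proof of Proposition~\ref{prop:hyper}}\label{app:hyper}

We use two results. A bipartite unique game has edges $(x,y)$, each carrying a permutation $\pi$ of $[R]$. A labeling satisfies the edge if $\pi$ maps the label of $y$ to that of $x$, and the value is the largest fraction of edges satisfied.
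\begin{itemize}
\item \emph{Unique Games theorem}~\cite{Ope26}. For every $\zeta\in(0,1/2)$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\zeta$. A random labeling shows that $R\ge1/\zeta$.
\item \emph{Invariance} (\cite{Mos10}, as stated in \cite[Section~2]{AM09}). Let $\mu'$ be a pairwise independent law on $\mathbb Z_5^6$ with full support and uniform marginals. For every $\varepsilon>0$ there are $D$ and $\iota>0$ with the following property. If the columns of $z^1,\dots,z^6\in\mathbb Z_5^R$ are independent with law $\mu'$, and all degree-$D$ influences of $f:\mathbb Z_5^R\to[0,1]$ are below $\iota$, then $|\E\prod_if(z^i)-(\E f)^6|\le\varepsilon$.
\end{itemize}
The degree-$D$ influence of a coordinate is the squared $L^2$ mass of the Efron--Stein components of degree at most $D$ that involve it. It is convex in $f$, and its sum over the coordinates is at most $D$.

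\begin{proof}[Proof of Proposition~\ref{prop:hyper}]
Take a rational $\varepsilon\in(0,1)$ with $\varepsilon\le\xi/3$. Define a law $\mu$ on $\mathbb Z_5^6$ as follows. With probability $1/25$, all entries are zero. Otherwise one uniformly chosen entry is zero, and the rest are independent and uniform on the nonzero values. An entry is zero with probability $1/5$, and two given entries are both zero with probability $1/25$. So $\mu$ is pairwise independent with uniform marginals. Let $\mu'$ draw from $\mu$ with probability $1-\varepsilon$ and uniformly otherwise. Choose $\zeta<\min\{\varepsilon/6,\varepsilon\iota^2/(4D)\}$, small enough that $15\cdot5^{-R}\le\varepsilon$.

Replace each right vertex $y$ of the game by $\deg(y)$ copies, and split the weight of each of its edges equally among them. This preserves the value and makes the right endpoint of a random edge uniform on the new right side $Y$. Let $V:=Y\times\mathbb Z_5^R$.

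Draw the left endpoint $x$ of a random edge, and then six independent edges $(x,y_i)$ at $x$, with permutations $\pi_i$. Draw $z^1,\dots,z^6$ with independent columns of law $\mu'$. Output the vertices $(y_i,z^i\circ\pi_i)$, and let $\omega_e$ be the probability that they form the six-element set $e$. Each output vertex is uniform on $V$, which gives the weight bounds. By pairwise independence, two of them coincide with probability at most $15\cdot5^{-R}\le\varepsilon$.

In the YES case, fix a labeling of value at least $1-\zeta$. Let $U$ consist of the vertices $(y,z)$ such that $z$ vanishes at the label of $y$. With probability at least $1-3\varepsilon$, the six constraints hold, the six vertices are distinct, and the column at the label of $x$ is drawn from $\mu$. On this event, choose a uniformly random zero of that column, and assign the edge to the corresponding vertex $u\in U$. Let $\omega_{e,u}$ be the probability of this outcome. Each of the six positions is chosen with probability $1/6$, and the other $R-1$ coordinates of the chosen vertex are uniform. So each $u$ receives weight at most $5^{1-R}/|Y|=5/|V|$.

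In the NO case, fix $P$. Put $f_y(z):=\ind{(y,z)\notin P}$ and $f_x(z):=\E f_y(z\circ\pi)$, where the expectation is over a random edge at $x$. Suppose that, with probability above $\varepsilon$, the function $f_x$ has a coordinate of degree-$D$ influence at least $\iota$. Give each such $x$ that label. By convexity, for at least an $\iota/2$ fraction of its edges, the corresponding coordinate of $f_y$ has influence at least $\iota/2$. Each $y$ has at most $2D/\iota$ such coordinates. Choosing one at random satisfies weight at least $\varepsilon\iota^2/(4D)>\zeta$, a contradiction.

Invariance and Jensen's inequality now show that the edges disjoint from $P$ weigh at least
\[
\E_x\E\prod_{i=1}^6f_x(z^i)-\varepsilon\ge\E_x(\E f_x)^6-3\varepsilon\ge(1-|P|/|V|)^6-\xi .\qedhere
\]
\end{proof}

\section{Proofs of additional technical results}\label{app:tech}

We use the set-size protocol of Goldwasser and Sipser~\cite{GS86}. If membership in a set $\mathcal S$ of polynomial-length strings has NP certificates, then distinguishing $|\mathcal S|\ge b$ from $|\mathcal S|\le(1-\varepsilon)b$ is in AM for every fixed $\varepsilon>0$.

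\begin{proof}[Proof of Lemma~\ref{lem:count}]
We use induction on $t$; the case $t=0$ is immediate. If the outer operation is a maximum, Merlin sends a maximizer.

Otherwise $\Theta(x)=\sum_y\Theta'(x,y)$, where $\Theta'\le2^p$ for a polynomial $p$. Take a two-message protocol with gap $\varepsilon/2$ for the claims $\Theta'(x,y)\ge u$, with integers $1\le u\le2^p$. Amplify it so that, with probability at least $0.99$, one random string answers correctly for all pairs $(y,u)$ that satisfy the promise. Arthur sends this string. The set $\mathcal S$ of pairs with an accepted reply has NP certificates, and for a correct string,
\[
\Theta(x)\le|\mathcal S|\le\Theta(x)/(1-\varepsilon/2).
\]
Apply the set-size protocol to $\mathcal S$. The total number of rounds is constant.
\end{proof}

\begin{lemma}[Decision times]\label{lem:times}
Allowing matches at arbitrary times does not change $g^*$.
\end{lemma}

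\begin{proof}
In the Finite-Zero regime, matches are possible only at arrivals. In the Finite-Finite regime, fix a discount rate $\alpha>0$. Let $U(q)\le|q|+\Lambda/\alpha$ be the optimal discounted number of matches from state $q$ when decisions are made only at time zero and at events. Making an available match lowers $U$ by at least one. Waiting for the next event is allowed, so $\alpha U\ge\mathcal A_0U$, where $\mathcal A_0$ is the generator of arrivals and abandonments.

Hence, under any policy $\pi$ acting at arbitrary times, $e^{-\alpha t}U(Q(t))$ plus the discounted number of matches so far is a nonnegative supermartingale. It follows that
\[
\alpha^2\int_0^\infty te^{-\alpha t}r_\pi(t)\,dt\le\alpha U(0).
\]
The lower limit of the left side as $\alpha\to0$ is at least $g^\pi$. On the other hand, restart an optimal discounted policy at the points of an internal rate-$\alpha$ Poisson clock, ignoring earlier agents. This policy matches only at events, and its throughput is $\alpha U(0)$ by the renewal-reward theorem.
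\end{proof}

\end{document}
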